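\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
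\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pfClaim}{\par\noindent\emph{Proof of claim:}}{\hfill$\boxtimes$\par\medskip}
\numberwithin{equation}{theorem}

\title[Log discrepancies without log resolutions]{Log discrepancies in positive characteristic without log resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canton used $p^{-e}$-linear maps to define the log discrepancy of a real valuation in characteristic $p$. He showed that it agrees with the geometric log discrepancy for log $\Q$-Gorenstein pairs of index prime to $p$ over an algebraically closed field, provided log resolutions exist. We remove all of these hypotheses: the comparison holds for every pair on a normal $F$-finite scheme, and for every pair on a normal variety over an arbitrary field. On an integral $F$-finite scheme we prove more, namely that the log discrepancy of any Cartier subalgebra is the largest lower-semicontinuous extension of its values on divisors. This stronger statement fails on the affine plane over every field that is not $F$-finite. We also give a closed formula for Canton's log discrepancy, which identifies it with Temkin's K\"ahler seminorm.
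\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of the minimal model program are defined by inequalities on the log discrepancies of divisors. Limiting arguments lead out of the set of divisors and into the space $\Val_X$ of real valuations centered on a scheme $X$, so one needs log discrepancies on that space as well. In characteristic zero these were constructed by Favre and Jonsson on surfaces \cite{FJ}, by Jonsson and Musta\c{t}\u{a} on regular excellent schemes \cite{JM}, and by Boucksom, de Fernex, Favre, and Urbinati on singular varieties \cite{BdFFU}.

In characteristic $p>0$, Hara and Watanabe showed that Frobenius splittings bound log discrepancies from below \cite{HW}. Starting from an observation of Cascini, Musta\c{t}\u{a}, and Schwede, Canton turned such bounds into a definition \cite{Canton}. This article concerns the question of when his definition gives the geometric answer.

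\subsection{Log discrepancies}
Jonsson and Musta\c{t}\u{a} retract a valuation $v$ onto the cone complex of each log resolution, and take the supremum of the log discrepancies of the retractions. The outcome can be described without resolutions. Writing $\Xdiv\subseteq\Val_X$ for the set of divisorial valuations, it is
\[
A_{(X,\Delta)}(v)=\liminf_{\Xdiv\ni w\to v}A_{(X,\Delta)}(w);
\]
see Remark \ref{JM remark}. We take this formula as the definition of the \emph{geometric} log discrepancy in general. If $K_X+\Delta$ is not $\Q$-Cartier, the values on divisors are understood in the sense of de Fernex and Hacon \cite{dFH}.

Canton instead attaches to a nonzero $p^{-e}$-linear map $\psi$ on the function field the number
\[
A(v;\psi)=\sup_{n\ge1,\ f\ne0}\frac{v(f)-p^{ne}v(\psi^n(f))}{p^{ne}-1}.
\]
For a Cartier subalgebra $\shD$, he defines $A(v;\shD)$ as the supremum of these numbers over the maps in $\shD$. A pair $(X,\Delta)$ has an algebra of such maps, written $\shC^X\cdot\Delta$.

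\subsection{Statement of results}
Our point of departure is the main theorem of \cite{Canton}.

\begin{theorem*}[{\cite[Theorem 4.6]{Canton}}]
Let $X$ be a normal variety over an algebraically closed field of characteristic $p$, and let $\Delta\ge0$ be a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier of index prime to $p$. If log resolutions exist for Weil divisors on varieties birational to $X$, then $A(-;\shC^X\cdot\Delta)=A_{(X,\Delta)}$ on $\Val_X$.
\end{theorem*}

We show that no assumption is needed on resolutions, on $K_X+\Delta$, or on the ground field. For $F$-finite schemes we need neither a ground field nor a pair.

\begin{mainthm}[Theorems \ref{main: algebras} and \ref{main: pairs}]
Let $X$ be an integral noetherian scheme of characteristic $p$, and let $v\in\Val_X$.
\begin{enumerate}
\item Suppose $X$ is normal, and is either $F$-finite or a variety over an arbitrary field. Then for every effective $\R$-Weil divisor $\Delta$,
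\[ A(v;\shC^X\cdot\Delta)=A_{(X,\Delta)}(v). \]
\item Suppose $X$ is $F$-finite. Then for every Cartier subalgebra $\shD$ that is nonzero in some positive degree,
\[ A(v;\shD)=\liminf_{\Xdiv\ni w\to v}A(w;\shD). \]
\end{enumerate}
\end{mainthm}

Resolution of singularities is known through dimension three \cite{CP}. Very recently, Perry and Schreieder sketched a proof for varieties over perfect fields whose characteristic is large compared with the dimension \cite{PS}. They also report that an anonymous Lean project contains a proof of resolution in every positive characteristic. We have not examined that project, and we use none of these results. Granting log resolutions of varieties, Canton's theorem gives (1) for log $\Q$-Gorenstein pairs of index prime to $p$ over algebraically closed fields.

Canton's definition makes sense on every integral noetherian scheme of characteristic $p$, so one would like to have (2) in that generality. This is false, even on smooth surfaces, where all the resolutions one could ask for are available.

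\begin{theoremA}[Theorem \ref{counterexample}]
Let $k$ be any field with $[k:k^p]=\infty$.
\begin{enumerate}
\item On $X=\A^2_k$ there are a Cartier subalgebra $\shD$ and a valuation $v$ with $A(v;\shD)=0$ and $\liminf_{\Xdiv\ni w\to v}A(w;\shD)\ge1$.
\item On $X=\A^3_k$ there are a $p^{-2}$-linear splitting $\psi$ and a valuation $v$ with $A(v;\psi)=0$ and $\liminf_{\Xdiv\ni w\to v}A(w;\psi)=+\infty$.
\end{enumerate}
\end{theoremA}

Thus the conclusion of part (2) of the Main Theorem holds for all varieties over $k$ \emph{if and only if} $k$ is $F$-finite. Part (1) does not extend to all excellent schemes either, since Datta and Murayama constructed excellent regular local rings with no nonzero $p^{-e}$-linear maps \cite{DM}.

In characteristic zero, Mauri, Mazzon, and Stevenson compared log discrepancies with Temkin's K\"ahler seminorm \cite{MMS,Temkin}, and Canton points to this as a parallel to his theorem. Our last theorem makes the comparison for his function, and computes it in closed form.

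\begin{theoremB}[Theorem \ref{closed formula}]
Let $v$ be a real valuation on an $F$-finite field $L$ with $p$-basis $x_1,\dots,x_n$, and let $\Phi$ be the $p^{-1}$-linear projection onto $(x_1\cdots x_n)^{p-1}$. Then
\[
A(v;\Phi)=\sum_{i=1}^n\ \sup_{b\in L^p(x_1,\dots,x_{i-1})}v(x_i-b)=-\log\|dx_1\wedge\dots\wedge dx_n\|_v ,
\]
where $\|\cdot\|_v$ is the K\"ahler seminorm.
\end{theoremB}

Lower-semicontinuity gives one inequality in the Main Theorem. For the other, we must find divisorial valuations near $v$ whose log discrepancy is at most slightly larger than that of $v$. We do this one variable at a time. In a finite extension, the log discrepancy changes by the norm of a trace map, and this correction is semicontinuous in the direction we need. On $K(t)$, truncating $v$ along a suitable polynomial $\phi$ does not increase its log discrepancy, and the truncation is a finite extension of a Gauss valuation on $K(\phi)$. The argument constructs no regular models, and we make no claim that the infima involved are attained.

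\subsection{Structure of the paper}
Section \ref{S: notation} fixes notation. In Section \ref{S: norms} we interpret log discrepancies as operator norms and prove a continuity statement for sequences of ideals. Section \ref{S: approximation} contains the approximation argument, from which we deduce the Main Theorem in Section \ref{S: main}. Sections \ref{S: counterexample} and \ref{S: Kahler} prove Theorems A and B. Section \ref{S: lct} gives consequences for log canonical thresholds and semivaluations.

\section{Notation and background}\label{S: notation}

\subsection{Conventions}
\begin{enumerate}
\item Schemes are noetherian, separated, and of characteristic $p>0$. A variety is an integral scheme of finite type over a field. Recall that $F$-finite noetherian rings are excellent \cite{Kunz}. We always write $q=p^e$.

\item Valuations are real-valued and may be trivial. The valuation ring of $v$ is $\shO_v$. Sets of valuations on a field $L$ carry the topology of pointwise convergence on $L^\times$. For an integral scheme $X$, the subsets $\Val_U$, with $U$ in a finite affine open cover, form a finite closed cover of $\Val_X$. For a fractional ideal $\mathfrak a$, we let $v(\mathfrak a)$ be the least value of $v$ on its stalk at the center of $v$.

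\item An additive map $\psi$ is \emph{$p^{-e}$-linear} if $\psi(a^qf)=a\psi(f)$. Such maps on a domain are extended to its fraction field $L$. For $h\in L^\times$, the \emph{twist} $\psi\cdot h$ is $f\mapsto\psi(hf)$. If $L$ is $F$-finite, any two nonzero $p^{-e}$-linear maps on $L$ are twists of each other.

\item $\shC^X=\bigoplus_{e\ge0}\shC^X_e$ is the sheaf of $p^{-e}$-linear maps $\shO_X\to\shO_X$, a graded ring under composition. A \emph{Cartier subalgebra} is a quasi-coherent graded subring $\shD$ with $\shD_0=\shO_X$. We always assume $\shD_e\ne0$ for some $e\ge1$.

\item The lower limit of a function $a$ as $\Xdiv\ni w\to v$ is $\sup_{\mathcal U}\inf_{w\in\mathcal U\cap\Xdiv}a(w)$, where $\mathcal U$ ranges over the neighborhoods of $v$.
\end{enumerate}

\subsection{Divisorial valuations}
For $X$ integral and excellent, $\Xdiv$ consists of the trivial valuation and the positive multiples of $\ord_E$, where $E$ is a prime divisor on a normal scheme $Y$ that is proper and birational over $X$. We need a relative version.

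\begin{definition}
Let $R$ be an excellent domain and $L$ a finitely generated extension of $\Frac(R)$. We write $\Div(L/R)$ for the set of valuations $w$ on $L$ such that $\shO_w$ contains $R$ and is essentially of finite type over it.
\end{definition}

Such an $\shO_w$ is a field or an excellent discrete valuation ring. If $L=\Frac(R)$, then $\Div(L/R)=(\Spec R)^{\mathrm{div}}$. We use two standard facts.
\begin{enumerate}
\item[(D1)] If $L'/L$ is finite and $w\in\Div(L/R)$, the integral closure of $\shO_w$ in $L'$ is finite over $\shO_w$. Hence all extensions of $w$ lie in $\Div(L'/R)$.
\item[(D2)] Suppose $(R,\m)$ is local of dimension $d\ge1$. A valuation of $\Frac(R)$ centered at $\m$ is divisorial if and only if its residue field has transcendence degree $d-1$ over $R/\m$ \cite[\S9.3]{HS}.
\end{enumerate}

\subsection{Geometric log discrepancies}\label{SS: geometric}
A \emph{pair} $(X,\Delta)$ consists of a normal integral scheme $X$, either $F$-finite or a variety over a field, and an effective $\R$-Weil divisor $\Delta$. Let $L$ be the function field. The local rings of $X$ have dualizing complexes, unique up to shift and isomorphism; for the $F$-finite case see \cite[Remark 13.6]{Gabber}. Working over a local ring, fix one, and give each normal birational model $\pi\colon Y\to X$ its pullback under $\pi^!$. A choice of generator at the generic point then identifies all the canonical sheaves with subsheaves $\omega_Y=\shO_Y(K_Y)$ of $L$.

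\begin{definition}[cf.\ \cite{dFH,BdFFU}]\label{def: geometric}
Put $\mathfrak j_m=\shO_X(\lfloor-m(K_X+\Delta)\rfloor)$. For a prime divisor $E\subset Y$, set
\[ A_{(X,\Delta)}(\ord_E)=1+\ord_E(K_Y)-\lim_{m\to\infty}\frac{\ord_E(\mathfrak j_m)}{m}, \]
and extend this homogeneously to $\Xdiv$. For $v\in\Val_X$, set
\[ A_{(X,\Delta)}(v)=\liminf_{\Xdiv\ni w\to v}A_{(X,\Delta)}(w). \]
\end{definition}

Since $\mathfrak j_m\mathfrak j_{m'}\subseteq\mathfrak j_{m+m'}$, the limit exists and equals the infimum. The definition is independent of the choices. When $K_X+\Delta$ is $\Q$-Cartier, the limit is $\ord_E\pi^*(K_X+\Delta)$, and we recover the classical log discrepancy. The proof of Theorem \ref{main: pairs} shows that the two formulas agree on $\Xdiv$.

\begin{remark}\label{JM remark}
Under the hypotheses of Canton's theorem, Definition \ref{def: geometric} agrees with the definition $\sup_{(Y,D)}A_{(X,\Delta)}(r_{(Y,D)}(v))$ of \cite{JM,Canton}, where $r_{(Y,D)}$ is the retraction attached to a log resolution. Indeed, each term $\sum_iv(D_i)A_{(X,\Delta)}(\ord_{D_i})$ of the supremum is continuous in $v$, and is at most the log discrepancy when $v$ is divisorial \cite[Lemma 4.4]{Canton}. So the supremum is at most the lower limit. Conversely, $r_{(Y,D)}(v)\to v$, and $r_{(Y,D)}(v)$ is a limit of divisorial points of a cone on which the log discrepancy is linear.
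\end{remark}

\subsection{Log discrepancies of Cartier subalgebras}\label{SS: Canton}
The number $A(v;\psi)$ was defined in the introduction. Following \cite[Definition 3.3]{Canton}, $A(v;\shD)$ is the supremum of $A(v;\psi)$ over all $e\ge1$ and all nonzero $\psi$ in the stalk of $\shD_e$ at the center of $v$. If that center lies in an affine open $U$, quasi-coherence lets us use only sections over $U$. So $A(-;\shD)$ is a supremum of continuous functions on each $\Val_U$, and is therefore lower-semicontinuous (lsc) on $\Val_X$; cf.\ \cite[Theorem 6.4]{Canton}.

For a pair, $\shC^X\cdot\Delta$ is the sheaf whose degree $e$ part consists of the $p^{-e}$-linear maps $\shO_X(\lceil(q-1)\Delta\rceil)\to\shO_X$, and $A(v;\shC^X\cdot\Delta)$ is defined by the same supremum over stalks. Canton keeps only the degrees in which $(q-1)(K_X+\Delta)$ is Cartier. In his setting this gives the same function, by Corollary \ref{A is a norm}. When $X$ is not $F$-finite we do not assume that this sheaf is quasi-coherent, and we check lower-semicontinuity directly.

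\section{Log discrepancies as operator norms}\label{S: norms}

\subsection{The norm of a map}
It is convenient to treat $p^{-e}$-linear maps and traces together.

\begin{definition}
Let $K\subseteq L$ be fields and $m\in\{1,p,p^2,\dots\}$. A nonzero additive map $\theta\colon L\to K$ has \emph{weight $m$} if $\theta(a^mf)=a\theta(f)$ for all $a\in K$ and $f\in L$. For a valuation $v$ on $L$, put
\[ N_v(\theta)=\sup\{v(f):\theta(f)=1\}\in(-\infty,+\infty]. \]
\end{definition}

\begin{lemma}\label{norm rules}
Let $\theta\colon L\to K$ have weight $m$.
\begin{enumerate}
\item For $a\in K^\times$ we have $\sup\{v(f):\theta(f)=a\}=N_v(\theta)+mv(a)$. Hence $N_v(\theta)=\sup\{v(f)-mv(\theta(f)):\theta(f)\ne0\}$.
\item If $\theta'\colon K\to K'$ has some weight, then $N_v(\theta'\circ\theta)=N_v(\theta)+mN_v(\theta')$.
\item $N_v(\theta\cdot h)=N_v(\theta)-v(h)$ for $h\in L^\times$.
\item The function $v\mapsto N_v(\theta)$ is lsc.
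\end{enumerate}
\end{lemma}
\begin{proof}
We have $\theta(f)=a$ exactly when $\theta(a^{-m}f)=1$, which gives (1). Taking the supremum in (1) over all $a$ with $\theta'(a)=1$ gives (2). The last two statements are immediate from the definition.
\end{proof}

The expression $v(f)-mv(\theta(f))$ is unchanged when $f$ is multiplied by $a^m$. For a $p^{-e}$-linear map we may therefore clear denominators, and let $f$ range over any nonzero fractional ideal of a domain with fraction field $L$. Also, if $N_v(\theta)<\infty$, then $\theta$ extends continuously to the completions. A continuous extension has the same norm, by density.

\begin{corollary}\label{A is a norm}
For a nonzero $p^{-e}$-linear map $\psi$ on $L$, we have $A(v;\psi)=N_v(\psi)/(q-1)$. In particular, $A(v;\psi^n)=A(v;\psi)$ and $A(v;\psi\cdot h)=A(v;\psi)-v(h)/(q-1)$.
\end{corollary}
\begin{proof}
By (1), $A(v;\psi)=\sup_nN_v(\psi^n)/(q^n-1)$. By (2), $N_v(\psi^n)=(1+q+\dots+q^{n-1})N_v(\psi)$.
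\end{proof}

The last two identities appear in \cite[\S3]{Canton}.

\subsection{Sequences of ideals}
The value of a graded sequence of ideals is in general only upper-semicontinuous in the valuation. In characteristic zero, Jonsson and Musta\c{t}\u{a} use multiplier ideals to show that it is continuous where the log discrepancy is bounded \cite[\S6]{JM}. We prove an analogue on singular rings, using a version of the Frobenius roots of \cite{BMS}.

\begin{lemma}\label{dual basis}
Let $R$ be a noetherian domain that is $F$-finite, or essentially of finite type over a field $k$. There are $0\ne c\in R$, elements $r_i\in R$, and nonzero $p^{-1}$-linear maps $\psi_i\colon R\to R$, indexed by a set $I$, such that
\begin{equation}\label{eq: dual basis}
c^pf=\sum_{i\in I}\psi_i(f)^p\,r_i\qquad\text{for all }f\in R.
\end{equation}
For each $f$, only finitely many $\psi_i(f)$ are nonzero. If $R$ is $F$-finite, $I$ is finite.
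\end{lemma}
\begin{proof}
A finite torsion-free module $M$ has a free submodule containing $cM$ for some $c\ne0$. If $R$ is $F$-finite, apply this to $F_*R$; let the $r_i$ be a basis of the free submodule, and the $\psi_i(f)$ the coordinates of $c\cdot f$.

In the other case, $F_*R$ is finitely presented over $R\otimes_kk^{1/p}$. It is thus of the form $M\otimes_{k_1}k^{1/p}$, for a finite extension $k_1/k$ and a finite $R\otimes_kk_1$-module $M$. As an $R$-module, $F_*R$ is then a direct sum of copies of $M$, and the same $c$ works for every summand.
\end{proof}

\begin{proposition}\label{continuity}
Keep the notation of Lemma \ref{dual basis}. Let $(h_j,n_j)_{j\in J}$ be a nonempty collection with $0\ne h_j\in R$ and $n_j>0$, and put $\beta(w)=\inf_jw(h_j)/n_j$. For every $C\ge0$, the function $\beta$ is continuous on
\[ \mathcal V_C=\{w\in\Val_{\Spec R}: w(c)\le C,\ A(w;\psi_i)\le C\text{ for all }i\in I\}. \]
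\end{proposition}
\begin{proof}
Let $w\in\mathcal V_C$ and $0\ne f\in R$. Corollary \ref{A is a norm} and \eqref{eq: dual basis} give
\[ w(f)-(p-1)C\ \le\ p\min_iw(\psi_i(f))\ \le\ w(f)+pC. \]
So $\min_iw(\psi_i(f))$ is within $C$ of $w(f)/p$. Let $I_e(f)\subseteq R$ be the ideal generated by all $\psi_{i_1}\cdots\psi_{i_e}(f)$. By induction on $e$,
\[ |w(I_e(f))-p^{-e}w(f)|\le C(1+p^{-1}+p^{-2}+\cdots)\le2C. \]
For $m\ge1$, define
\[ \mathfrak c_m=\sum_{j\in J,\ e\ge1}I_e\big(h_j^{\lceil mp^e/n_j\rceil}\big). \]
The infimum over $j$ and $e$ of $p^{-e}\lceil mp^e/n_j\rceil w(h_j)$ is $m\beta(w)$, so $|w(\mathfrak c_m)/m-\beta(w)|\le2C/m$. Since $\mathfrak c_m$ is finitely generated, $w\mapsto w(\mathfrak c_m)$ is continuous. Thus $\beta$ is a uniform limit of continuous functions on $\mathcal V_C$.
\end{proof}

\section{Approximation by divisorial valuations}\label{S: approximation}

In the first two subsections we fix an excellent domain $R$. The fields $K$ and $L$ are finitely generated over $\Frac(R)$, and need not be $F$-finite.

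\begin{definition}
A \emph{family} on $L$ is a nonempty set $\Psi$ of nonzero $p^{-e}$-linear maps on $L$, all with the same $e\ge1$. Put $A(v;\Psi)=\sup_{\psi\in\Psi}A(v;\psi)$. We say $v$ is \emph{$\Psi$-approximable} (over $R$) if $A(v;\Psi)<\infty$ and there is a net $w_\alpha\to v$ in $\Div(L/R)$ with $A(w_\alpha;\Psi)\to A(v;\Psi)$.
\end{definition}

By lower-semicontinuity, it is enough to find, for every $\e>0$ and in every neighborhood of $v$, some $w\in\Div(L/R)$ with $A(w;\Psi)<A(v;\Psi)+\e$. Twisting all of $\Psi$ by one element $h$ changes $A(-;\Psi)$ by a continuous function, so it does not affect approximability.

\subsection{Finite extensions}
Let $L/K$ be finite, and fix a nonzero $K$-linear map $T\colon L\to K$. The pairing $(f,h)\mapsto T(fh)$ is perfect. For a $p^{-e}$-linear map $\psi$ on $K$, the rule $T(h\,T^!\psi(f))=\psi(T(h^qf))$ therefore defines the unique $p^{-e}$-linear map $T^!\psi$ on $L$ with
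\[ T\circ T^!\psi=\psi\circ T. \]
This is the \emph{transpose} of Schwede and Tucker \cite{ST}. Transposes are compatible with towers, and $(T\cdot g)^!\psi=(T^!\psi)\cdot g^{1-q}$.

\begin{proposition}\label{finite extensions}
Let $\Psi$ be a family on $K$, and let $v$ be a valuation on $L$ with $A(v;T^!\Psi)<\infty$. Put $u=v|_K$. Then $A(u;\Psi)<\infty$. If $u$ is $\Psi$-approximable, then $v$ is $T^!\Psi$-approximable.
\end{proposition}
\begin{proof}
The statement does not depend on $T$, and is transitive in towers. We may thus assume that $L/K$ is separable, or purely inseparable of degree $p$. Lemma \ref{norm rules}(2) gives $N_w(T^!\psi)+qN_w(T)=N_w(T)+N_w(\psi)$ for any valuation $w$ on $L$. Hence
\begin{equation}\label{eq: different}
A(w;T^!\Psi)=A(w|_K;\Psi)-N_w(T)\qquad\text{whenever }N_w(T)<\infty.
\end{equation}

\emph{The inseparable case.} Let $\psi\in\Psi$. Since $h^q\in K$ for all $h\in L$, the rule defining $T^!\psi$ shows that $T^!\psi(f)$ depends only on $T(f)$. Choose $f_0$ with $T^!\psi(f_0)=1$, and put $a=T(f_0)\ne0$. Then $T(f)=a$ implies $T^!\psi(f)=1$, so
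\[ N_v(T)+v(a)\le N_v(T^!\psi)<\infty. \]
Thus \eqref{eq: different} applies to $v$, and $A(u;\Psi)<\infty$.

Let $u_\alpha\to u$ be an approximating net. The unique extensions $w_\alpha(f)=u_\alpha(f^p)/p$ converge to $v$. By (D1) they are divisorial, and $\shO_{w_\alpha}$ is finite over $\shO_{u_\alpha}$. So $u_\alpha$ is bounded below on $T(\shO_{w_\alpha})$, which gives $N_{w_\alpha}(T)<\infty$. Now \eqref{eq: different} and the lower-semicontinuity of $w\mapsto N_w(T)$ yield
\[ \limsup_\alpha A(w_\alpha;T^!\Psi)\le A(u;\Psi)-N_v(T)=A(v;T^!\Psi). \]

\emph{The separable case.} Take $T=\Tr_{L/K}$. Since $\Tr(h^q)=\Tr(h)^q$, we have $T^!\psi(ah^q)=\psi(a)h$ for $a\in K$ and $h\in L$. In particular $T^!\psi$ extends $\psi$, so $A(u;\Psi)\le A(v;T^!\Psi)<\infty$.

A valuation on $K$ may now have several extensions, so we use local traces. If $u'$ is a valuation on $K$ with completion $\hat K$, then $L\otimes_K\hat K=\prod_{w|u'}\hat L_w$ and $\Tr=\sum_w\Tr_w$. Each $\Tr_w\colon\hat L_w\to\hat K$ is nonzero. Also $N_w(\Tr_w)\le0$, because conjugates over a complete field have the same value.

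\medskip\noindent\textbf{Claim:} If $A(u';\Psi)<\infty$ and $w$ extends $u'$, then $A(w;T^!\Psi)=A(u';\Psi)-N_w(\Tr_w)$.

\begin{pfClaim}
Each $\psi\in\Psi$ extends continuously to a map $\hat\psi$ on $\hat K$. If $(b_i)$ is a basis of $L/K$, then so is $(b_i^q)$, and $\sum a_ib_i^q\mapsto\sum\hat\psi(a_i)b_i$ is a continuous extension of $T^!\psi$ to $L\otimes_K\hat K$. By density, this extension is $p^{-e}$-linear and commutes with the trace. It preserves each factor $\hat L_w$, since idempotents are their own $q$-th powers. On $\hat L_w$ it is therefore $\Tr_w^!\hat\psi$. Apply \eqref{eq: different} to $\hat L_w/\hat K$, recalling that continuous extension preserves norms.
\end{pfClaim}

Let $u_\alpha\to u$ be an approximating net, with every $A(u_\alpha;\Psi)$ finite, and let $\e>0$. Choose $f_0\in\hat L_v$ with $\Tr_v(f_0)=1$ and $v(f_0)>N_v(\Tr_v)-\e$. Approximate $(f_0,0,\dots,0)\in\prod_{v'|u}\hat L_{v'}$ by an element of $L$, and divide that element by its trace. We obtain $f\in L$ with
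\[ \Tr(f)=1,\qquad v(f)>N_v(\Tr_v)-\e,\qquad v'(f)>0\ \text{ for all }v'|u,\ v'\ne v. \]
The local traces of $f$ over $u_\alpha$ sum to $1$, so some extension $w_\alpha$ of $u_\alpha$ has $u_\alpha(\Tr_{w_\alpha}f)\le0$. It is divisorial by (D1), and Lemma \ref{norm rules}(1) gives
\begin{equation}\label{eq: branch}
w_\alpha(f)\le N_{w_\alpha}(\Tr_{w_\alpha})\le0.
\end{equation}
For $g\in L^\times$, the minimal polynomials of $g$ and $g^{-1}$ show that $w_\alpha(g)$ is eventually bounded. By Tychonoff's theorem, a subnet of $(w_\alpha)$ converges to a valuation extending $u$. The limit is nonpositive on $f$, so it is $v$. Along this subnet, the claim and \eqref{eq: branch} give
\[ \limsup_\alpha A(w_\alpha;T^!\Psi)\le A(u;\Psi)-v(f)<A(v;T^!\Psi)+\e.\qedhere \]
\end{proof}

\subsection{Adjoining a variable}
For a $p^{-e}$-linear map $\psi$ on $K$, define $\psi_t$ on $K((1/t))$ by
\[ \psi_t\Big(\sum_ia_it^{i-1}\Big)=\sum_i\psi(a_{qi})t^{i-1}. \]
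This map is $p^{-e}$-linear and preserves $K[t]$, hence also $K(t)$. It sends polynomials of degree less than $qd$ to polynomials of degree less than $d$. A family $\Psi$ on $K$ gives a family $\Psi_t$ on $K(t)$. Recall that a valuation $v$ on $K(t)$ is a \emph{Gauss valuation} if $v(\sum a_it^i)=\min_iv(a_it^i)$.

\begin{lemma}\label{Gauss}
Let $v$ be a valuation on $K(t)$ and $u=v|_K$. Then $A(v;\Psi_t)\ge A(u;\Psi)+v(t)$. If $v$ is a Gauss valuation, then equality holds, and $v$ is $\Psi_t$-approximable whenever $u$ is $\Psi$-approximable.
\end{lemma}
\begin{proof}
The inequality follows from $\psi_t(at^{q-1})=\psi(a)$. Suppose $v$ is Gauss, and put $\gamma=v(t)$. Let $f=\sum a_it^{i-1}\in K[t]$ with $\psi_t(f)\ne0$, and choose $i$ with $v(\psi_t(f))=u(\psi(a_{qi}))+(i-1)\gamma$. Then
\[ v(f)\le u(a_{qi})+(qi-1)\gamma\le N_u(\psi)+(q-1)\gamma+qv(\psi_t(f)), \]
which proves equality.

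Let $u'\in\Div(K/R)$, and let $w$ be its Gauss extension with $w(t)=\gamma'$. If $u'$ is trivial, then $w$ is divisorial for every $\gamma'$. Otherwise, suppose $m\gamma'=u'(b)$ for some $m\ge1$ and $b\in K^\times$; such $\gamma'$ are dense in $\R$. With $s=t^m/b$, the valuation ring of $w|_{K(s)}$ is a localization of $\shO_{u'}[s]$, so $w$ is divisorial by (D1). Now let $u'$ run through an approximating net for $u$, and let $\gamma'\to\gamma$. Then $w\to v$ and $A(w;\Psi_t)=A(u';\Psi)+\gamma'\to A(v;\Psi_t)$.
\end{proof}

\begin{lemma}\label{residue}
Let $\phi\in K[t]$ be monic of degree $d\ge1$. Let $T\colon K(t)\to K(\phi)$ be the coefficient of $t^{d-1}$ in the basis $1,t,\dots,t^{d-1}$. Then $\psi_t=T^!\psi_\phi$.
\end{lemma}
\begin{proof}
Let $\res_t$ be the coefficient of $t^{-1}$ on $K((1/t))$, and define $\res_\phi$ likewise. Then $\res_t\circ\psi_t=\psi\circ\res_t$, and the same holds for $\phi$. For $0\le j<d$, the residue $\res_t(t^j\phi^i)$ is $1$ if $(i,j)=(-1,d-1)$, and is $0$ otherwise. So $\res_t=\res_\phi\circ T$. For $f\in K(t)$ and $h\in K(\phi)$, we get
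\[ \res_\phi\big(h\,T\psi_t(f)\big)=\psi\big(\res_t(h^qf)\big)=\res_\phi\big(h\,\psi_\phi T(f)\big). \]
As $h$ is arbitrary, $T\circ\psi_t=\psi_\phi\circ T$.
\end{proof}

The valuation $w$ in the next lemma is a truncation of $v$ in the sense of MacLane \cite{MacLane}. We construct it from a minimal pair, as in \cite{APZ}. The point of the lemma is the inequality (3).

\begin{lemma}\label{truncation}
Let $v$ be a valuation on $K(t)$, and let $G\in K[t]$ be nonconstant. There are a valuation $w$ on $K(t)$ and a nonconstant monic $\phi\in K[t]$ such that:
\begin{enumerate}
\item $w=v$ on $K$ and on every divisor of $G$;
\item $w|_{K(\phi)}$ is a Gauss valuation in the variable $\phi$;
\item $A(w;\psi_t)\le A(v;\psi_t)$ for every nonzero $p^{-e}$-linear map $\psi$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $v$ to $\overline K(t)$. Let $\rho$ be the maximum of $v(t-b)$ over the roots $b$ of $G$, and put $B=\{b\in\overline K:v(t-b)\ge\rho\}$. Choose $a\in B$ of least degree $d$ over $K$, and let $\phi$ be its minimal polynomial. Define a valuation on $\overline K(t)$ by
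\[ w\Big(\sum c_i(t-a)^i\Big)=\min_i\{v(c_i)+i\rho\}. \]
For $b\in\overline K$ we have $w(t-b)=\min\{\rho,v(t-b)\}$. Factoring polynomials, we see that $w\le v$ on $K[t]$. Equality holds for divisors of $G$, which proves (1). It also holds for polynomials of degree less than $d$, since these have no root in $B$.

For a nonzero polynomial $g$, let $\nu(g)$ be the largest index $i$ achieving the minimum that defines $w(g)$. The function $\nu$ is additive on products, so it counts the roots of $g$ in $B$. For a sum of polynomials with distinct values of $\nu$, the value of $w$ is the minimum of the values of the terms. If $0\ne g_i\in K[t]$ has degree less than $d$, then $\nu(g_i\phi^i)=i\nu(\phi)$, and $\nu(\phi)\ge1$. Therefore
\begin{equation}\label{eq: expansion}
w\Big(\sum g_i\phi^i\Big)=\min_iw(g_i\phi^i)\qquad(g_i\in K[t],\ \deg g_i<d).
\end{equation}
This proves (2).

For (3), we may assume $N=N_v(\psi_t)$ is finite. Write $f\in K[t]$ as $\sum f_j\phi^{qj}$ with $\deg f_j<qd$. By \eqref{eq: expansion}, $w(f)=\min_jw(f_j\phi^{qj})$. We have $\psi_t(f)=\sum\psi_t(f_j)\phi^j$, and $\deg\psi_t(f_j)<d$. Hence
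\[ qw(\psi_t(f_j))=qv(\psi_t(f_j))\ge v(f_j)-N\ge w(f_j)-N. \]
Adding $qj\,w(\phi)$ and minimizing over $j$ gives $qw(\psi_t(f))\ge w(f)-N$. So $N_w(\psi_t)\le N$.
\end{proof}

\begin{proposition}\label{one variable}
Let $v$ be a valuation on $K(t)$ with $A(v;\Psi_t)<\infty$, and put $u=v|_K$. Then $A(u;\Psi)<\infty$. If $u$ is $\Psi$-approximable, then $v$ is $\Psi_t$-approximable.
\end{proposition}
\begin{proof}
The first statement follows from Lemma \ref{Gauss}. A basic neighborhood of $v$ is defined by the values of finitely many nonzero polynomials. Apply Lemma \ref{truncation} to a nonconstant common multiple $G$ of these. The resulting $w$ lies in the neighborhood, and $A(w;\Psi_t)\le A(v;\Psi_t)$. By Lemma \ref{Gauss}, $w|_{K(\phi)}$ is $\Psi_\phi$-approximable. By Lemma \ref{residue} and Proposition \ref{finite extensions}, $w$ is $\Psi_t$-approximable. So for every $\e>0$, the neighborhood contains a divisorial valuation whose log discrepancy is less than $A(v;\Psi_t)+\e$.
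\end{proof}

\subsection{$F$-finite rings}
On an $F$-finite field, the conditions that $A(v;\psi)$ is finite and that $v$ is $\{\psi\}$-approximable do not depend on the nonzero map $\psi$, by Corollary \ref{A is a norm}. We say simply that $v$ has \emph{finite log discrepancy}, or is \emph{approximable}. The following lemma parallels \cite[Corollary 5.11]{JM}.

\begin{lemma}\label{completion}
Let $(R,\m)$ be an $F$-finite normal local domain of positive dimension. Restriction from $\hat R$ to $R$ is a bijection between the valuations of finite log discrepancy centered at the two closed points. Such a valuation is approximable over $\hat R$ if and only if its restriction is approximable over $R$.
\end{lemma}
\begin{proof}
By excellence, $\hat R$ is a normal domain. A valuation $w$ centered at $\m$ extends by continuity to a semivaluation $\hat w\colon\hat R\to[0,\infty]$. It is characterized by
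\begin{equation}\label{eq: hat}
\min\{\hat w(f),n\,w(\m)\}=\min\{w(f_n),n\,w(\m)\}\qquad(f_n\in R,\ f-f_n\in\m^n\hat R).
\end{equation}
Every valuation centered at $\m\hat R$ arises in this way from its restriction. A $p^{-1}$-linear map $\psi\colon R\to R$ sends $(\m^n)^{[p]}$ into $\m^n$, so it extends to a map $\hat\psi$ on $\hat R$. In particular, finiteness of the log discrepancy passes from $\hat R$ to $R$.

Suppose $w$ has finite log discrepancy. Passing to limits in Lemma \ref{norm rules}(1) gives
\begin{equation}\label{eq: hat bound}
\hat w(f)\le N_w(\psi)+p\,\hat w(\hat\psi(f))\qquad(f\in\hat R).
\end{equation}
So every $\hat\psi$ preserves the prime $P=\hat w^{-1}(\infty)$. The finite sum \eqref{eq: dual basis} remains valid on $\hat R$, and shows that $c^pP\subseteq P^2$. As $c\notin P$, Nakayama's lemma gives $P\hat R_P=0$. Hence $P=0$, and $\hat w$ is a valuation. By \eqref{eq: hat bound}, $A(\hat w;\hat\psi)=A(w;\psi)$.

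This establishes the bijection, and \eqref{eq: hat} shows that it is a homeomorphism. The residue fields of $w$ and $\hat w$ agree, so it preserves divisoriality by (D2). Finally, the members of an approximating net eventually have finite log discrepancy and are centered at the closed point. The last statement follows.
\end{proof}

\begin{theorem}\label{F-finite approximation}
Let $R$ be an $F$-finite noetherian domain. Every $v\in\Val_{\Spec R}$ of finite log discrepancy is approximable over $R$.
\end{theorem}
\begin{proof}
We induct on the height $d$ of the center of $v$. If $d=0$, then $v$ is trivial, hence divisorial. Suppose $d\ge1$. Normalizing $R$ and localizing at the center of $v$ preserves $d$, by excellence, and can only shrink the set of divisorial valuations. By Lemma \ref{completion}, we may then assume that $R$ is complete and $v$ is centered at its closed point.

By Cohen's theorem, $R$ is finite over $S=\kappa[[x_1,\dots,x_d]]$, with $\kappa$ an $F$-finite field. Put
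\[ S_0=\kappa[[x_1,\dots,x_{d-1}]],\qquad S_1=S_0[x_d]_{(x_1,\dots,x_d)}, \]
so that $S_0\subset S_1\subset\hat S_1=S\subseteq R$. By Proposition \ref{finite extensions}, Lemma \ref{completion}, and Proposition \ref{one variable}, the restrictions of $v$ to $S$, $S_1$, and $S_0$ have finite log discrepancy.

The restriction to $S_0$ is approximable by induction. By Proposition \ref{one variable}, the restriction to $S_1$ is approximable over $S_0$. Its approximants are eventually positive on $x_1,\dots,x_d$, so it is approximable over $S_1$. By Lemma \ref{completion}, the restriction to $S$ is approximable over $S$. By Proposition \ref{finite extensions}, so is $v$. Since $R$ is finite over $S$, we have $\Div(\Frac(R)/S)=\Div(\Frac(R)/R)$, which completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{S: main}

Throughout this section, $X$ is integral with function field $L$. We fix $v\in\Val_X$ with center $\xi$, and put $R=\shO_{X,\xi}$.

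\subsection{Cartier subalgebras}

\begin{theorem}\label{main: algebras}
Suppose $X$ is $F$-finite. For every Cartier subalgebra $\shD$,
\[ A(v;\shD)=\liminf_{\Xdiv\ni w\to v}A(w;\shD). \]
If $v$ has finite log discrepancy, there is a single net $w_\alpha\to v$ of divisorial valuations centered at $\xi$ such that $A(w_\alpha;\shD)\to A(v;\shD)$ for all $\shD$.
\end{theorem}
\begin{proof}
Lower-semicontinuity gives the inequality $\le$. If $v$ does not have finite log discrepancy, then $A(v;\shD)=+\infty$ and we are done. It remains to prove the second statement.

\medskip\noindent\textbf{Claim:} There is a $p^{-1}$-linear map $\Phi$ on $L$ such that, for all $e\ge1$, every $p^{-e}$-linear map $\psi\colon R\to R$ lies in $\Phi^e\cdot R$.

\begin{pfClaim}
Take $c$, $r_i$, $\psi_i$ as in Lemma \ref{dual basis}. Clearing denominators, choose $\Phi_0$ with $\psi_i\in\Phi_0\cdot R$ for all $i$. Iterating \eqref{eq: dual basis} gives $c^{p+\dots+q}f=\sum_J\psi_J(f)^qr_J$, where $r_J\in R$ and the $\psi_J\in\Phi_0^e\cdot R$ are the $e$-fold composites of the $\psi_i$. Applying $\psi$, we find
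\[ \psi\cdot c^{p+\dots+q}=\sum_J\psi_J\cdot\psi(r_J)^q\in\Phi_0^e\cdot R. \]
So we may take $\Phi=\Phi_0\cdot c^{-p}$.
\end{pfClaim}

By Corollary \ref{A is a norm}, every $w$ centered at $\xi$ now satisfies
\[ A(w;\shD)=A(w;\Phi)-\beta(w), \]
where $\beta(w)$ is the infimum of $w(h)/(p^e-1)$ over all $e\ge1$ and $0\ne h\in R$ with $\Phi^e\cdot h\in(\shD_e)_\xi$. Theorem \ref{F-finite approximation} provides a net $w_\alpha\to v$ in $\Div(L/R)$ with $A(w_\alpha;\Phi)\to A(v;\Phi)$. Its members are eventually centered at $\xi$. Since $A(w;\psi_i)\le A(w;\Phi)$ by the claim, they eventually lie, together with $v$, in one of the sets $\mathcal V_C$. By Proposition \ref{continuity}, $\beta(w_\alpha)\to\beta(v)$.
\end{proof}

\subsection{Pairs}
Let $(X,\Delta)$ be a pair. We embed canonical modules in $L$ as in \S\ref{SS: geometric}, choosing the generator so that $K_X\ge0$ near $\xi$. When $X$ is $F$-finite, the trace of Frobenius generates all $p^{-e}$-linear maps. Over a general field we replace it by a family of traces.

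\begin{lemma}\label{traces}
For each $e\ge1$ there is a family $\Psi_e$ of $p^{-e}$-linear maps on $L$ with the following properties. Here $B$ denotes $R$, or the valuation ring of a divisor centered on $\Spec R$.
\begin{enumerate}
\item Every $\psi\in\Psi_e$ maps $\omega_B$ into $\omega_B$.
\item Let $M$ be a nonzero fractional ideal of $B$, and let $\theta\colon M\to\omega_B$ be $p^{-e}$-linear. For each $f\in M$ there are $\psi\in\Psi_e$ and $h\in(\omega_B:M)$ with $\theta(f)=\psi(hf)$.
\item Every $w$ centered at $\xi$ with $A(w;\Psi_e)<\infty$ is $\Psi_e$-approximable over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use duality for finite morphisms \cite{RD}. Suppose first that $X$ is $F$-finite. As $R$ is local, we can fix an isomorphism $(F^e)^!\omega_R^\bullet\cong\omega_R^\bullet$. It pulls back to every model, and gives traces $F^e_*\omega_B\to\omega_B$ that all induce the same map on $L$. Let $\Psi_e$ consist of this map. Composition with it is an isomorphism $\Hom_B(M,\omega_B)\to\Hom_B(F^e_*M,\omega_B)$, which proves (1) and (2). Theorem \ref{F-finite approximation} gives (3).

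Now suppose $X$ is a variety over $k$, and take canonical modules relative to $k$. Put $k'=k^{1/q}$ and $B'=B\otimes_kk'$, so that $\omega_{B'}=\omega_B\otimes_kk'$. The relative Frobenius $B'\to F^e_*B$ is finite. Its trace $\tr\colon F^e_*\omega_B\to\omega_{B'}$ commutes with localization, and induces
\begin{equation}\label{eq: duality}
(\omega_B:M)=\Hom_B(M,\omega_B)\cong\Hom_{B'}(F^e_*M,\omega_{B'}).
\end{equation}
Let $\Psi_e$ consist of the maps $\Phi_\tau=(1\otimes\tau)\circ\tr$, where $\tau\colon k'\to k$ is $k$-linear and nonzero. We will see below that each $\Phi_\tau$ is nonzero. Property (1) is clear, and in fact holds at every point of $X$.

For (2), write $F^e_*M=M_1\otimes_{k_1}k'$, where $k_1/k$ is finite and $M_1$ is a finite $B\otimes_kk_1$-module containing $f$. Choose $\tau$ nonzero on $k_1$, so that it generates $\Hom_k(k_1,k)$ over $k_1$. By adjunction, $\theta|_{M_1}=(1\otimes\tau)\circ\lambda$ for a $B\otimes_kk_1$-linear map $\lambda\colon M_1\to\omega_B\otimes_kk_1$. By \eqref{eq: duality}, the $k'$-linear extension of $\lambda$ is $\tr\cdot h$ for some $h\in(\omega_B:M)$. Thus $\theta(f)=\Phi_\tau(hf)$.

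For (3), lift a transcendence basis of the residue field of $R$ to $t_1,\dots,t_s\in R$. Then $k_0=k(t_1,\dots,t_s)\subseteq R$. Extend to a transcendence basis $t_1,\dots,t_n$ of $L/k$, put $K=k(t_1,\dots,t_n)$, and fix a nonzero $K$-linear $T\colon L\to K$. Regard $\tau$ as a $p^{-e}$-linear map on $k$, and put $\tau_K=(\cdots(\tau_{t_1})\cdots)_{t_n}$. Then $\tau_K=(1\otimes\tau)\circ C$ for the Cartier operator $C\colon F^e_*K\to K'=k'(t_1,\dots,t_n)$.

Both $C\circ T$ and $(T\otimes1)\circ\tr$ are $K'$-linear functionals on $F^e_*L$, which is a finite field extension of $K'$. The first is clearly nonzero. So is the second, because $T\otimes1$ kills no nonzero ideal of $L\otimes_KK'$. They therefore differ by a twist by some $g\in L^\times$. Applying $1\otimes\tau$, we get
\[ \Phi_\tau=(T^!\tau_K)\cdot g\qquad\text{for all }\tau. \]
The restriction of $w$ to $k_0$ is trivial, hence approximable over $k_0$ for any family. By Propositions \ref{one variable} and \ref{finite extensions}, $w$ is $\Psi_e$-approximable over $k_0$.

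It remains to see that the approximants are eventually centered at $\xi$. Write $R=k_0[z_1,\dots,z_m]_{\mathfrak n}$ with $\mathfrak n$ maximal, and choose monic polynomials $P_i$ over $k_0$ with $P_i(z_i)\in\mathfrak n$. The approximants are trivial on $k_0$ and eventually positive on each $P_i(z_i)$, hence nonnegative on each $z_i$. They are also eventually positive on generators of $\mathfrak n$, as required.
\end{proof}

\begin{theorem}\label{main: pairs}
For every pair $(X,\Delta)$ and every $v\in\Val_X$, we have $A(v;\shC^X\cdot\Delta)=A_{(X,\Delta)}(v)$.
\end{theorem}
\begin{proof}
Checking at height one primes, a $p^{-e}$-linear map sends $R(\lceil(q-1)\Delta\rceil)$ into $R$ exactly when it sends $M=R(\lceil(q-1)\Delta\rceil+qK_X)$ into $\omega_R$. Moreover, $(\omega_R:M)$ is the stalk of $\mathfrak j_{q-1}$, which is an ideal of $R$. For $w$ centered at $\xi$, Lemma \ref{traces}(1),(2) gives
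\begin{equation}\label{eq: degree e}
\sup_\theta A(w;\theta)=A(w;\Psi_e)-\frac{w(\mathfrak j_{q-1})}{q-1},
\end{equation}
where $\theta$ ranges over the nonzero $p^{-e}$-linear maps $R(\lceil(q-1)\Delta\rceil)\to R$.

If $X$ is $F$-finite, these maps make up the stalk of $(\shC^X\cdot\Delta)_e$. If $X$ is a variety and $U\ni\xi$ is affine, the same supremum is obtained from the maps $\psi\cdot h$ with $\psi\in\Psi_e$ and $h\in\Gamma(U,\mathfrak j_{q-1})$. These are sections of $\shC^X\cdot\Delta$ over $U$. So in both cases $A(w;\shC^X\cdot\Delta)$ is the supremum of \eqref{eq: degree e} over $e$, and can be computed from sections over $U$. As in \S\ref{SS: Canton}, it is therefore lsc on $\Val_X$.

\medskip\noindent\textbf{Claim:} If $E\subset Y$ is a prime divisor centered on $\Spec R$, then $A(\ord_E;\Psi_e)=1+\ord_E(K_Y)$ for all $e$.

\begin{pfClaim}
This is the computation of Cascini, Musta\c{t}\u{a}, and Schwede \cite[Proposition 4.1]{Canton}, adapted to families. Let $B=\shO_{Y,E}$, with uniformizer $\varpi$, and write $N=N_{\ord_E}$. The argument for \eqref{eq: degree e}, applied to $B$ with no boundary, shows that $A(\ord_E;\Psi_e)-\ord_E(K_Y)$ is the supremum of $N(\theta)/(q-1)$ over the nonzero $p^{-e}$-linear maps $\theta\colon B\to B$. Such maps exist by Lemma \ref{traces}(1).

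A nonzero map $\theta$ on $L$ preserves $B$ if and only if $N(\theta)\le q-1$. Indeed, that bound gives $q\ord_E(\theta(f))>-q$ for $f\in B$. Conversely, if $\theta(f)=1$ and $\ord_E(f)\ge q$, then $\theta(\varpi^{-q}f)=\varpi^{-1}\notin B$. Twisting by powers of $\varpi$ shifts the integer $N(\theta)$ arbitrarily, so the supremum is $1$.
\end{pfClaim}

The lsc functions $A(-;\Psi_e)$ thus agree on $\Div(L/R)$. By Lemma \ref{traces}(3), they agree at every $w$ centered at $\xi$. Taking the supremum of \eqref{eq: degree e} over $e$, we obtain for such $w$
\[ A(w;\shC^X\cdot\Delta)=A(w;\Psi_1)-\beta(w),\qquad\beta(w)=\inf_m\frac{w(\mathfrak j_m)}m=\lim_m\frac{w(\mathfrak j_m)}m. \]
As $\xi$ is an arbitrary point, this and the claim show that $A(-;\shC^X\cdot\Delta)$ is given on $\Xdiv$ by the first formula of Definition \ref{def: geometric}. Lower-semicontinuity gives $A(v;\shC^X\cdot\Delta)\le A_{(X,\Delta)}(v)$.

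For the reverse inequality we may assume $A(v;\Psi_1)<\infty$. Take a net $w_\alpha\to v$ of divisorial valuations centered at $\xi$ with $A(w_\alpha;\Psi_1)\to A(v;\Psi_1)$. By \eqref{eq: degree e} with $\Delta=0$, the maps of Lemma \ref{dual basis} satisfy $A(w;\psi_i)\le A(w;\Psi_1)$. So Proposition \ref{continuity} applies, and $\beta(w_\alpha)\to\beta(v)$. Hence $A_{(X,\Delta)}(w_\alpha)\to A(v;\shC^X\cdot\Delta)$.
\end{proof}

\section{Fields that are not $F$-finite}\label{S: counterexample}

We now show that Theorem \ref{main: algebras} needs its hypothesis. Over a field of infinite $p$-degree, there is enough freedom to build Frobenius splittings of a polynomial ring that are compatible with a transcendental arc.

\begin{theorem}\label{counterexample}
Suppose $[k:k^p]=\infty$. For $r\in\{1,2\}$, there is a discrete valuation $v$ centered at the origin of $X=\A^{r+1}_k$ with the following property.
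\begin{enumerate}
\item If $r=1$, some Cartier subalgebra $\shD$ satisfies $A(v;\shD)=0$, while $\liminf_{\Xdiv\ni w\to v}A(w;\shD)\ge1$.
\item If $r=2$, some $p^{-2}$-linear splitting $\psi$ of $\shO_X$ satisfies $A(v;\psi)=0$, while $\liminf_{\Xdiv\ni w\to v}A(w;\psi)=+\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The valuation.} Fix a $p$-basis of $k$, and choose distinct members $c_{j,N}$ of it, for $1\le j\le r$ and $N\ge0$. Put
\[ y_j=\sum_{N\ge0}c_{j,N}\,x^{p^N}\in k[[x]],\qquad R=k[x,y_1,\dots,y_r]. \]
We check that $R$ is a polynomial ring. Suppose $G(x,y)=0$, with the coefficients of $G$ in a finitely generated field $k_0$. The $c_{j,i}$ are algebraically independent over $\mathbb F_p$. So for large $N$, those with $i\ge N$ are algebraically independent over $k_1=k_0(c_{j,i}:i<N)$. Specialize $c_{j,i}$ to zero for $i>N$. The $y_j$ become algebraically independent over $k_1(x)$, so $G=0$. Let $X=\Spec R$, and let $v$ be the restriction of the $x$-adic order.

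\emph{The maps.} Fix $e\ge1$. The monomials $\mu$ in the $p$-basis with exponents less than $q$ form a basis of $k$ over $k^q$. So the $\mu x^a$ with $0\le a<q$ form a basis of $k[x]$ over $k[x]^q$. Put $\mu_N=(c_{1,N}\cdots c_{r,N})^{q-1}$ and $s_N=p^{N+1}-r(q-1)p^{N-e}$; for $N\ge e$, this is a positive integer. Define a $p^{-e}$-linear map $\psi_e$ on $k[x]$ by
\[ \psi_e(1)=1,\qquad\psi_e(\mu_Nx^{q-j})=c_{j,N+1}\,x^{s_N}\quad(1\le j\le r,\ N\ge e), \]
sending all other basis elements to zero. Then
\begin{equation}\label{eq: contracts}
q\,v(\psi_e(f))\ge v(f).
\end{equation}
So $\psi_e$ extends continuously to $k[[x]]$, where the same inequality holds.

\medskip\noindent\textbf{Claim:} Let $0\le a,b_1,\dots,b_r<q$. Then $\psi_e(\mu x^ay^b)\in k[x]$, except that $\psi_e(x^{q-j}(y_1\cdots y_r)^{q-1})\in y_j+k[x]$ for $1\le j\le r$.

\begin{pfClaim}
Choose $N_0\ge e$ so that $\mu$ involves no $c_{j,N}$ with $N\ge N_0$. Expand $\mu x^ay^b$ by the multinomial theorem. The finitely many terms that involve only indices $N<N_0$ contribute a polynomial in $x$.

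In any other term, some $c_{j,N}$ with $N\ge N_0$ occurs with an exponent between $1$ and $q-1$. Such a term is killed unless its coefficient lies in $k^q\mu_N$. This forces $b_1=\dots=b_r=q-1$ and $\mu=1$, and the term is then $\mu_Nx^{a+r(q-1)p^N}$. It is sent to $c_{j,N+1}x^{p^{N+1}}$ if $a=q-j$ with $1\le j\le r$, and to zero otherwise. Summing over $N\ge N_0$ gives a tail of the series $y_j$.
\end{pfClaim}

The elements in the claim form a basis of $R$ over $R^q$, so $\psi_e(R)\subseteq R$. By \eqref{eq: contracts} and $\psi_e(1)=1$, we have $A(v;\psi_e)=0$.

\emph{Nearby divisors.} Put
\[ z_{j,N}=y_j-\sum_{i<N}c_{j,i}x^{p^i},\qquad f_{j,N}=x^{q-j}(z_{1,N}\cdots z_{r,N})^{q-1}. \]
By the claim, $\psi_e(f_{j,N})-z_{j,N}\in k[x]$. By \eqref{eq: contracts}, its order in $x$ tends to infinity with $N$.

Let $w\in\Xdiv$ have $w(x)>0$. In the completion of $\Frac(R)$ at $w$, the sequences $z_{j,N}$ and $\psi_e(f_{j,N})$ then converge to a common limit $z_j$. This limit is nonzero. Otherwise $k(x)$ would be dense in $k(x,y_j)$, so the residue field of $w$ would have transcendence degree at most $r-1$ over $k$, whereas for a divisor it is $r$. So $\zeta_j=w(z_j)$ is finite, and it does not depend on $e$. Testing $\psi_e$ on $f_{j,N}$ for large $N$ gives
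\begin{equation}\label{eq: lower bound}
(q-1)A(w;\psi_e)\ge(q-j)w(x)+(q-1)(\zeta_1+\dots+\zeta_r)-q\zeta_j.
\end{equation}

Suppose $r=1$, and let $\shD$ be the Cartier subalgebra generated by all the $\psi_e$. Inequality \eqref{eq: contracts} is preserved by sums, composites, and multiplication by regular functions, so $A(v;\shD)=0$. Letting $e\to\infty$ in \eqref{eq: lower bound} gives $A(w;\shD)\ge w(x)$, and $w(x)\to1$ as $w\to v$. This proves (1).

Suppose $r=2$, and take $e=2$. Choosing $j$ with $\zeta_j$ minimal, we get $(q-1)A(w;\psi_2)\ge(q-2)\min\{\zeta_1,\zeta_2\}$. For each $N$ we have $\zeta_j\ge\min\{w(z_{j,N}),p^Nw(x)\}$, and the right side tends to $p^N$ as $w\to v$. This proves (2).
\end{proof}

\begin{remark}
The valuation $v$ is a limit of divisorial valuations, for instance of the monomial valuations with weights $(1,p^N,\dots,p^N)$ in the coordinates $(x,z_{1,N},\dots,z_{r,N})$. So the lower limits above are not taken over empty sets. The dimension in (1) is the smallest possible, since every valuation on a curve is divisorial.
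\end{remark}

\section{Connections with the K\"ahler seminorm}\label{S: Kahler}

Let $L$ be an $F$-finite field with $p$-basis $x_1,\dots,x_n$, and put $L_i=L^p(x_1,\dots,x_i)$. The space $\Omega^n_L$ of absolute $n$-forms is spanned by $dx=dx_1\wedge\dots\wedge dx_n$. The Cartier operator acts on it by $f\,dx\mapsto\Phi(f)\,dx$, where $\Phi$ is the $p^{-1}$-linear map sending $(x_1\cdots x_n)^{p-1}$ to $1$ and the other basis monomials to $0$. The Cartier operator fixes every logarithmic form $\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$.

Given a valuation $v$, put $|f|=\exp(-v(f))$. Temkin's K\"ahler seminorm on $\Omega^1_L$ is the largest seminorm with $\|df\|\le|f|$ for all $f$ \cite{Temkin}. The seminorm $\|\cdot\|_v$ it induces on $\Omega^n_L$ is the largest one that is at most $1$ on all logarithmic forms. For $n=1$, the formula below is the analogue of Temkin's description of $\|dt\|$ as the radius function on a disc.

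\begin{theorem}\label{closed formula}
Put $\rho_i=\sup_{b\in L_{i-1}}v(x_i-b)$. Then
\[ A(v;\Phi)=\rho_1+\dots+\rho_n=-\log\|dx\|_v. \]
In particular, $v$ has finite log discrepancy if and only if its completion satisfies $[\hat L:\hat L^p]=[L:L^p]$.
\end{theorem}
\begin{proof}
Let $T_i\colon L_i\to L_{i-1}$ be the coefficient of $x_i^{p-1}$. Then $\Phi(f)^p=T_1\cdots T_n(f)$, so $N_v(\Phi)=\sum N_v(T_i)$ by Lemma \ref{norm rules}. For the first equality, we show $N_v(T_i)=(p-1)\rho_i$.

By definition, $N_v(T_i)$ is the supremum of $v(g(x_i))$ over the monic polynomials $g$ of degree $p-1$ with coefficients in $K=L_{i-1}$. The elements $(x_i-b)^{p-1}$ show that it is at least $(p-1)\rho_i$. For the converse, embed $L_i$ isometrically in an algebraic closure of $\hat K$, and let $a$ be a root of $g$. Automorphisms over $\hat K$ preserve $v$, and they fix $x_i$ because $x_i^p\in K$. So all conjugates of $a$ are equally far from $x_i$. As $a$ has degree less than $p$, it is separable, and the mean $b\in\hat K$ of its conjugates is defined. Then $v(x_i-a)\le v(x_i-b)\le\rho_i$, the last step by density of $K$. Summing over the roots gives $v(g(x_i))\le(p-1)\rho_i$.

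For a $p$-basis $y$, write $dx=g_y\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$. Since $\Omega^n_L$ is one-dimensional, $-\log\|dx\|_v=\sup_yv(g_y)$. We have $\Phi(g_y^{-1})=g_y^{-1}$, so $v(g_y)\le A(v;\Phi)$. On the other hand, take $y_i=x_i-b_i$ with $b_i\in L_{i-1}$. Then $dy_1\wedge\dots\wedge dy_n=dx$, so $g_y=y_1\cdots y_n$. Thus $\sup_yv(g_y)\ge\sum\rho_i$, which proves the second equality.

Finally, $\rho_i<\infty$ if and only if $x_i\notin\hat L_{i-1}$, that is, $[\hat L_i:\hat L_{i-1}]=p$. Since $\hat L_0=\hat L^p$, the last statement follows.
\end{proof}

\section{Log canonical thresholds and semivaluations}\label{S: lct}

Canton's log canonical threshold is an infimum over all real valuations \cite[Definition 7.2]{Canton}. We can now identify it with the infimum over divisors. For a graded sequence $\mathfrak a_\star$ of nonzero ideals, write $v(\mathfrak a_\star)=\inf_mv(\mathfrak a_m)/m$.

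\begin{corollary}
Let $\shD$ be a Cartier subalgebra on an integral $F$-finite scheme, and let $\mathfrak q$ be a nonzero ideal. The threshold
\[ \lct^{\mathfrak q}(\shD,\mathfrak a_\star)=\inf_{v(\mathfrak a_\star)>0}\frac{A(v;\shD)+v(\mathfrak q)}{v(\mathfrak a_\star)} \]
is unchanged if $v$ is restricted to $\Xdiv$.
\end{corollary}
\begin{proof}
We need only consider $v$ of finite log discrepancy. Along the net constructed in Theorem \ref{main: algebras}, the numerator converges to its value at $v$. So does the denominator, by Proposition \ref{continuity}.
\end{proof}

\begin{corollary}\label{lc criterion}
A pair $(X,\Delta)$ is log canonical, in the sense that $A_{(X,\Delta)}\ge0$ on $\Xdiv$, if and only if $A(v;\shC^X\cdot\Delta)\ge0$ for all $v\in\Val_X$.
\end{corollary}
\begin{proof}
This is immediate from Theorem \ref{main: pairs}.
\end{proof}

Canton also defines $A(-;\shD)$ on the space $X^\beth$ of semivaluations, which is the disjoint union of the sets $\Val_Z$ over the integral closed subschemes $Z\subseteq X$. If every map in $\shD$ preserves the ideal of $Z$, then $\shD$ induces an algebra $\shD\|_Z$ on $Z$, and $A(-;\shD)=A(-;\shD\|_Z)$ on $\Val_Z$. This function is identically $-\infty$ if $\shD\|_Z$ vanishes in positive degrees. If $\shD$ does not preserve the ideal of $Z$, then $A(-;\shD)$ is identically $+\infty$ on $\Val_Z$.

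\begin{corollary}
Let $X$ be integral and $F$-finite. For each integral closed $Z\subseteq X$, either $A(-;\shD)$ is identically $+\infty$ or identically $-\infty$ on $\Val_Z$, or
\[ A(\zeta;\shD)=\liminf_{Z^{\mathrm{div}}\ni w\to\zeta}A(w;\shD)\qquad\text{for all }\zeta\in\Val_Z. \]
\end{corollary}
\begin{proof}
Apply Theorem \ref{main: algebras} to $\shD\|_Z$; that theorem does not require $Z$ to be normal.
\end{proof}

\begin{remark}
Divisors over subschemes cannot be replaced by divisors over $X$ here. The cone $X$ over a supersingular plane cubic is log canonical, so $A(-;\shC^X)\ge0$ on $\Val_X$ by Corollary \ref{lc criterion}. It is not $F$-pure, so $A(-;\shC^X)$ takes the value $-\infty$ at the trivial semivaluation of the vertex \cite[Lemma 5.2]{Canton}.
\end{remark}

\end{document}
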